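\documentclass[a4paper,10pt]{article}
\usepackage{cite,amsmath,amsfonts,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\tr{\mathrm{tr}\,}
\def\const{\mathrm{const}}
\def\pb{\mathbf{p}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\UU{\mathbb{U}}

\begin{document}

\title{\bf Which matrix models on embedded graphs\\ are tau functions of the UC hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Mironov and Orlov found sufficient conditions under which two matrix models on embedded
graphs, glued together, give a tau function of the universal character (UC) hierarchy. We obtain
a necessary and sufficient condition for arbitrary graphs on orientable surfaces, assuming that
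no Young diagram with at most three rows drops out of the character expansion. Both surfaces must
be spheres, and in each model all sets of couplings and sources but one must have the form
$p_m=\alpha\beta^{m-1}$. The gluing we use needs no restriction on ranks. For $2\times2$ matrices
the criterion fails: we construct further integrable models from finite groups acting on the
sphere and on elliptic curves.
\end{abstract}

\tableofcontents

\section{Introduction}

Matrix integrals have been a standard source of tau functions since the Hermitian one-matrix model
was identified with a solution of the Toda chain \cite{GMMMO}. A large family of multi-matrix
integrals, labeled by embedded graphs, can be evaluated as series in Schur functions
\cite{NO,AOV}. Li, Mironov and Orlov \cite{LMO} glued pairs of such integrals and showed that, for
special parameters, the result solves Tsuda's UC hierarchy \cite{Tsuda}. Here we study the
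converse problem: to find the graphs and the parameters for which this happens.

All times are written as power sums $\pb=(p_1,p_2,\dots)$. For a matrix $X$ we put
$p_m(X)=\tr X^m$ and $s_\lambda(X)=s_\lambda(\pb(X))$. Square brackets $[v_1\cdots v_n]$ denote the
determinant of $n$ vectors, and $\Delta(l_1,\dots,l_n)=\prod_{i<j}(l_i-l_j)$. A M\"obius function
is a nonconstant fractional linear function.

\paragraph{Schur functions and universal characters.}
Define $h_l(\pb)$ by $\sum_l h_lt^l=\exp\sum_{m>0}p_mt^m/m$, with $h_l=0$ for $l<0$. For a
partition of length $\ell(\lambda)\le n$ put $l_i=\lambda_i-i+n$. Then \cite{Mac}
\be\label{JT}
s_\lambda(\pb)=\det\left(h_{l_i-n+j}\right)_{i,j\le n},\qquad
s_\lambda(\pb_\infty)=\frac{\Delta(l_1,\dots,l_n)}{l_1!\cdots l_n!},\qquad
\pb_\infty=(1,0,0,\dots).
\ee
For a function $r$ on $\mathbb Z$, the content product is
$r_\lambda=\prod_{(i,j)\in\lambda}r(j-i)$. We say that $\pb$ is of {\it content type} if
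$p_m=\alpha\beta^{m-1}$ for some $\alpha,\beta\in\CC$. For such a set
\be\label{content}
s_\lambda(\pb)=s_\lambda(\pb_\infty)\prod_{(i,j)\in\lambda}\bigl(\alpha+\beta(j-i)\bigr).
\ee
The set $\pb(X)$ is of content type exactly when all nonzero eigenvalues of $X$ coincide.

The universal characters \cite{Koike}
\be\label{UC}
s_{[\lambda,\mu]}(\pb,\pb^*)=\sum_\nu(-1)^{|\nu|}s_{\lambda/\nu}(\pb)\,s_{\mu/\nu^t}(\pb^*)
\ee
form a basis of $\CC[\pb,\pb^*]$.

\paragraph{KP and UC tau functions.}
We call $\pi=(\pi_\lambda)$ a {\it Pl\"ucker vector} if it solves the Pl\"ucker relations, that
is, if $\sum_\lambda\pi_\lambda s_\lambda(\pb)$ is a KP tau function \cite{Sato}. The relations are
invariant under $\pi_\lambda\to\varepsilon^{|\lambda|}\pi_\lambda$. We use three known facts.
\begin{itemize}
\item[(P1)] For any $r$ and $\pb$, $r_\lambda s_\lambda(\pb)$ is a Pl\"ucker vector \cite{KMMM,OS}.
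\item[(P2)] If $\pi$ is a Pl\"ucker vector with $\pi_\emptyset=1$, then for each $n$ there are
vectors $v(0),v(1),\dots\in\CC^n$ such that $\pi_\lambda=[v(l_1)\cdots v(l_n)]$ for
$\ell(\lambda)\le n$. Conversely, such minors, extended by zero to $\ell(\lambda)>n$, form a
Pl\"ucker vector \cite{Sato}.
\item[(P3)] The UC tau functions are the series $\sum a_\lambda b_\mu s_{[\lambda,\mu]}$ in which
$a$ and $b$ are Pl\"ucker vectors \cite{Tsuda}.
\end{itemize}
Our partition functions are formal series in a parameter $\varepsilon$, and integrals are taken
term by term.

\paragraph{Known relations to matrix models.}
The coefficients in the character expansion of a graph model are products of several Schur
functions divided by a power of $s_\lambda(\pb_\infty)$. To obtain a tau function, one takes a
graph on the sphere, turns all these Schur functions but one into content products by
(\ref{content}), and applies (P1). This prescription is used for the KP and Toda hierarchies in
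\cite{AMMN2,NO,AOV} and, more recently, in \cite{LO}. For the UC hierarchy it gives Propositions
2 and 4 of \cite{LMO}, which in addition need a bound on the ranks; see also \cite{LMO0}.

In the opposite direction, Alexandrov, Mironov, Morozov and Natanzon \cite{AMMN1,AMMN2} observed
that series with three or more Schur functions are not KP tau functions for {\it generic} times.
The need for a sphere is stated in \cite{LMO}. We know of no earlier result that excludes other
special values of the parameters. Examples 2 and 3 below show that such values do exist.

\paragraph{Results.}
The main result is Proposition \ref{main} with Corollary \ref{cor}: if all coefficients with at
most three rows are nonzero, the prescription above is the only way to get a tau function. For the
four-matrix models of \cite{LMO}, two rows suffice (Proposition \ref{four}). For larger graphs they
do not, and Proposition \ref{exceptional} describes the new families that appear.

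\section{Matrix models associated with two surfaces with embedded graphs}

\subsection{General description}

Let $\Gamma$ be a connected graph on a closed oriented surface of genus $g$, with $V$ vertices,
$E$ edges and $F$ faces, all of them discs. Each edge carries an independent random $N\times N$
matrix on one side and its Hermitian conjugate on the other. On $E_1$ edges the matrix is complex,
with the normalized weight $e^{-N\tr ZZ^\dag}$. On the remaining $E_2$ edges it is unitary, with
the normalized Haar measure $d_*U$. Each corner carries a fixed source matrix.

Let ${\cal F}_a$ be the ordered product of the edge and corner matrices around the face $a$, and let
${\cal V}_b$ be the ordered product of the corner matrices around the vertex $b$. For partitions
of length at most $N$ one has (see \cite{NO,AOV} and \cite[Section 3]{LMO})
\be\label{graph}
\Bigl\langle\prod_{a=1}^F s_{\lambda^a}({\cal F}_a)\Bigr\rangle=
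\frac{N^{-E_1|\lambda|}}{s_\lambda(\pb_\infty)^{E_1}s_\lambda(I_N)^{E_2}}
\prod_{b=1}^V s_\lambda({\cal V}_b)
\ee
if all $\lambda^a$ are equal to $\lambda$. Otherwise the average is zero.

Mark one vertex and denote its product ${\cal V}_b$ by $Y$. Attach couplings
$\pb^{(1)},\dots,\pb^{(F)}$ to the faces. Denote the sets $\pb({\cal V}_b)$ of the unmarked
vertices by $\pb^{(F+1)},\dots,\pb^{(k)}$, where $k=F+V-1$. The Cauchy identity and Euler's formula
give
\be\label{Z}
Z_\Gamma(Y):=\Bigl\langle\exp\sum_{a=1}^F\sum_{m>0}\frac{p^{(a)}_m}{m}\tr{\cal F}_a^m\Bigr\rangle
=\sum_\lambda\pi_\lambda s_\lambda(Y),
\ee
\be\label{pi}
\pi_\lambda=\frac{r_\lambda}{s_\lambda(\pb_\infty)^{E}}\prod_{j=1}^k s_\lambda(\pb^{(j)}),
\qquad E=k-1+2g .
\ee
Here $r(c)=N^{-E_1}(N+c)^{-E_2}$ for $c>-N$, and $r(c)=0$ otherwise.

Take a second model, with graph $\Gamma'$, matrix size $N'$ and coefficients $\pi'_\mu$. We glue
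the marked vertices by the integral
\be\label{J}
J(\pb,\pb^*)=\int_{\UU_N\times\UU_{N'}}\det\bigl(1-U^\dag\otimes W^\dag\bigr)\,
e^{\sum_{m>0}\frac1m\left(p_m\tr U^{-m}+p^*_m\tr W^{-m}\right)}
Z_\Gamma(\varepsilon U)Z_{\Gamma'}(\varepsilon W)\,d_*U\,d_*W .
\ee
The kernel is the one used in \cite[Section 1, Method I]{LMO} for two unitary one-matrix models.

\begin{Proposition}\label{gluing}
For all graphs, sizes and parameters,
\be\label{Jseries}
J(\pb,\pb^*)=\sum_{\lambda,\mu}\varepsilon^{|\lambda|+|\mu|}\,\pi_\lambda\,\pi'_\mu\,
s_{[\lambda,\mu]}(\pb,\pb^*).
\ee
This is a UC tau function if and only if $\pi$ and $\pi'$ are Pl\"ucker vectors.
\end{Proposition}

\begin{proof}
The determinant equals $\sum_\nu(-1)^{|\nu|}s_\nu(U^\dag)s_{\nu^t}(W^\dag)$. For
$\ell(\lambda)\le N$ and every $\nu$, the Cauchy identity and the orthogonality of characters give
$$
\int_{\UU_N}s_\lambda(U)s_\nu(U^\dag)\,e^{\sum_m\frac1m p_m\tr U^{-m}}d_*U=s_{\lambda/\nu}(\pb).
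$$
Both sides vanish if $\ell(\nu)>N$, so no term of (\ref{UC}) is lost. The last statement follows
from (P3), the uniqueness of the expansion in universal characters, and
$\pi_\emptyset=\pi'_\emptyset=1$.
\end{proof}

Call $\pi$ {\it $n$-regular} if $\pi_\lambda\neq0$ whenever $\ell(\lambda)\le n$. For example, a
model with $N\ge3$ is 3-regular if the couplings lie outside a countable union of hypersurfaces
and the unmarked ${\cal V}_b$ are positive semidefinite of rank at least 3. A set of content type
is compatible with 3-regularity if $\alpha+\beta c\ne0$ for all integers $c\ge-2$.

\begin{Proposition}\label{main}
Let $\pi$ be given by (\ref{pi}), with any integers $k\ge1$, $g\ge0$ and any function $r$.
\begin{itemize}
\item[(i)] Suppose that for some $n$ the part $\lambda_2$ is unbounded on the set
$\{\lambda:\ \ell(\lambda)\le n,\ \pi_\lambda\ne0\}$. If $\pi$ is a Pl\"ucker vector, then $g=0$.
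\item[(ii)] Suppose that $\pi$ is 3-regular. Then $\pi$ is a Pl\"ucker vector if and only if $g=0$
and at most one of the sets $\pb^{(1)},\dots,\pb^{(k)}$ is not of content type.
\end{itemize}
\end{Proposition}

The ``if'' part of (ii) is the known consequence of (\ref{content}) and (P1). The rest is proved
in Section \ref{proof}.

\begin{Corollary}\label{cor}
Let both models be 3-regular. The integral (\ref{J}) is a UC tau function if and only if both
graphs lie on spheres and, in each model, at most one face or unmarked vertex carries a set that
is not of content type.
\end{Corollary}

\begin{Remark}\label{block}
In \cite{LMO} the marked vertex carries a block matrix made of a unitary $n\times n$ matrix, with
$n<N$, and a matrix of Miwa variables. This gives the series (\ref{Jseries}) with the sum
(\ref{UC}) cut down to diagrams $\nu$ inside the $n\times n$ square. If $\pi$ and $\pi'$ vanish on
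partitions longer than $n$, the two series coincide. This is the rank condition of \cite{LMO},
which (\ref{J}) does not need.

Our necessary conditions hold for the cut series too, for every $n$, when it is regarded as a
function of free times. Indeed, the cut changes $s_{[\lambda,\mu]}$ only by universal characters
with smaller partitions. Hence the coefficient of $s_{[\lambda,\mu]}$ in the cut series is
$\varepsilon^{|\lambda|+|\mu|}(\pi_\lambda\pi'_\mu+O(\varepsilon))$. If that series is a UC tau
function, the leading order shows that $\pi$ and $\pi'$ are Pl\"ucker vectors.
\end{Remark}

\subsection{Examples. Integrals over unitary matrices}

By Proposition \ref{gluing} it is enough to look at one graph. If all $h_l(\pb^{(j)})$ are nonzero,
put
\be\label{x}
x_j(l)=\frac{h_{l-1}(\pb^{(j)})}{h_l(\pb^{(j)})},\quad l\ge0,\qquad\mbox{so that}\qquad
s_{(\lambda_1,\lambda_2)}(\pb^{(j)})=h_{l_1}h_{l_2}\bigl(x_j(l_1)-x_j(l_2)\bigr).
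\ee
For 2-regular $\pi$, all the sequences $x_j$ are defined and injective. Since $x_j(0)=0$, a M\"obius
sequence $x_j$ has the form $l/(\alpha+\beta(l-1))$. Therefore {\it if $x_j$ is a M\"obius function
of $l\ge0$, then $\pb^{(j)}$ is of content type.}

\subsubsection{Example 1. One edge}

The loop and the segment on the sphere give the two four-matrix models of
\cite[Section 2.2]{LMO}. In both cases $k=2$, and
$\pi_\lambda=s_\lambda(\pb^{(1)})s_\lambda(\pb^{(2)})/s_\lambda(I_N)$ for $\ell(\lambda)\le N$.

\begin{Proposition}\label{four}
If this $\pi$ is 2-regular, it is a Pl\"ucker vector if and only if $\pb^{(1)}$ or $\pb^{(2)}$ is of
content type.
\end{Proposition}

\begin{proof}
Only necessity needs a proof. For distinct integers $a,b,c,d\ge0$ let
$\chi=\frac{(a-b)(c-d)}{(a-c)(b-d)}$, and let $\chi_j$ be the same cross-ratio of the values of
$x_j$. By (\ref{JT}) and (\ref{x}), the three-term Pl\"ucker relation reads
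$$
\frac{\chi_1\chi_2}{\chi}+\frac{(1-\chi_1)(1-\chi_2)}{1-\chi}=1,\qquad\mbox{that is,}\qquad
(\chi_1-\chi)(\chi_2-\chi)=0 .
$$
Let $S_j$ be the set on which $x_j$ agrees with the M\"obius function interpolating it at $0,1,2$.
Suppose that $x_1$ is not M\"obius, and take any $a\notin S_1$. For $d\in S_1\setminus\{0,1\}$ the
quadruple $(a,0,1,d)$ has $\chi_1\ne\chi$, hence $\chi_2=\chi$. Taking $d=2$ gives $a\in S_2$, and
then every such $d$ lies in $S_2$. So $S_2$ contains $S_1$ and its complement, and $x_2$ is M\"obius.
\end{proof}

\subsubsection{Example 2. Two loops on the sphere}

Take $N=2$ and the graph with one vertex, two loops and three faces. Let $a\ne b$ be complex
numbers different from $0,-1,-2,\dots$, and consider
\be\label{klein}
Z(Y)=\int_{\UU_2\times\UU_2}\det{}_1F_1(a+1;b+1;U_1Y)\,\det{}_1F_1(b+1;a+1;U_2)\,
\det{}_2F_0(a+1,b+1;U_1^\dag U_2^\dag)\,d_*U_1d_*U_2 .
\ee
Here the ordinary one-variable hypergeometric series are evaluated at matrices. The three faces have
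$$
x_1(l)=\frac{l(l+b)}{l+a},\qquad x_2(l)=\frac{l(l+a)}{l+b},\qquad x_3(l)=\frac{l}{(l+a)(l+b)} .
$$
Each has degree two, so {\it none} of the three sets is of content type. Put
$A(l)=l(l+a)(l+b)$ and $B(l)=(l^2-ab)^2$. Then
$$
(l-m)\bigl(lm+a(l+m)+ab\bigr)\bigl(lm+b(l+m)+ab\bigr)(ab-lm)=A(l)B(m)-A(m)B(l).
$$
The last three factors on the left are the numerators of $(x_j(l)-x_j(m))/(l-m)$. Since
$s_\lambda(I_2)=l_1-l_2$, we obtain
$$
\pi_\lambda=\gamma_{l_1}\gamma_{l_2}\bigl(A(l_1)B(l_2)-A(l_2)B(l_1)\bigr),\qquad
\gamma_l=\frac{(a+1)_l\,(b+1)_l}{(l!)^3(l+a)^2(l+b)^2},
$$
where $(\cdot)_l$ is the Pochhammer symbol. By (P2) this is a Pl\"ucker vector, and it is 2-regular
for generic $a,b$. Gluing two integrals (\ref{klein}) gives a six-matrix UC tau function that
violates the conditions of \cite{LMO}. Thus 3-regularity cannot be replaced by 2-regularity in
Proposition \ref{main}(ii).

\subsubsection{Example 3. Two loops on the torus}

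Take $N=2$ and the graph on the torus with one vertex and one face. Then
$\pi_\lambda=s_\lambda(\pb^{(1)})/s_\lambda(I_2)^2$. Let $h_l=0$ for $l>2$. Only diagrams inside the
$2\times2$ square survive, and the only Pl\"ucker relation is
$$
\pi_\emptyset\pi_{(2,2)}-\pi_{(1)}\pi_{(2,1)}+\pi_{(2)}\pi_{(1,1)}
=h_2^2-\tfrac1{16}h_1^2h_2+\tfrac19h_2(h_1^2-h_2)=0 .
$$
It holds for $h_2=-\frac7{128}h_1^2$. So a torus can give a tau function, and the hypothesis of
Proposition \ref{main}(i) cannot be dropped.

\section{Multi-matrix models associated with arbitrary embedded graphs}\label{proof}

The proof of Proposition \ref{main} is divided into lemmas. The Pl\"ucker relations give an identity
between determinants, and its order of vanishing on a diagonal fixes the genus. The two-row
relations then show that a counterexample to (ii) would have $x_j(l)$ rational in $l$ for large $l$.
The three-row relations turn into a statement about plane rational curves, which excludes such a
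counterexample. The standard facts (A1)--(A5) are listed in Appendix \ref{facts}. For a function
$f$ on a curve, $f^*(c)$ denotes the fibre over $c$ as a divisor.

\paragraph{The basic identity.}
Let $\pi$ in (\ref{pi}) be a Pl\"ucker vector, and let $r(c)\ne0$ for $c>-n$. For
$\ell(\lambda)\le n$ we have $r_\lambda=\const\cdot\prod_i\prod_{c=1-n}^{l_i-n}r(c)$. Put
$$
v_j(l)=(h_l,h_{l-1},\dots,h_{l-n+1})(\pb^{(j)}),\qquad j=1,\dots,k .
$$
Use (\ref{JT}) and (P2), and absorb all nonzero factors depending on a single $l_i$ into the vectors
of (P2). We get vectors $v_0(l)\in\CC^n$ such that
\be\label{basic}
\prod_{j=1}^k[v_j(l_1)\cdots v_j(l_n)]=\Delta(l_1,\dots,l_n)^{E}\,[v_0(l_1)\cdots v_0(l_n)] .
\ee
Since $k\equiv E+1 \pmod 2$, this holds for all nonnegative integers $l_1,\dots,l_n$ in any order.

\paragraph{The genus.}
We prove part (i). Decrease $n$ until some $\lambda$ of length $n$ has $\pi_\lambda\neq0$. Then
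$n\ge2$ and $r(c)\ne0$ for $c>-n$, so (\ref{basic}) holds.

Let ${\cal X}$ be the Zariski closure of the points $P_l=(l,v_0(l),\dots,v_k(l))$, and let $w$ be its
first coordinate. The identity (\ref{basic}) is polynomial, so it holds on ${\cal X}^n$. The points
$P_l$ lying in an irreducible component of ${\cal X}$ are dense in it. For large $l$, the point $P_l$
lies in a component of positive dimension.

Choose $\lambda$ with $\pi_\lambda\ne0$ and $l_1,l_2$ large, and fix the arguments $l_3,\dots,l_n$. By
(A1) there are irreducible curves $C_1\ni P_{l_1}$ and $C_2\ni P_{l_2}$ in ${\cal X}$ on which $w$ is
not constant. Over a suitable small disc of values of $w$, parametrize a piece of $C_1$ by $w=t$
and a piece of $C_2$ by $w=s$. Modulo the fixed vectors, each factor on the left of (\ref{basic})
becomes a $2\times2$ determinant $[y(t)\,z(s)]$ of holomorphic vectors. It is not identically zero,
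because it does not vanish at the point $(P_{l_1},P_{l_2})$ of the irreducible surface
$C_1\times C_2$.

Suppose that it is divisible by $(t-s)^2$. Then $[y(t)\,z(t)]=[y'(t)\,z(t)]=0$. Hence $y$ and $z$
have the same constant direction, and the determinant vanishes identically, which is a
contradiction. So the left side of (\ref{basic}) vanishes on $t=s$ to order at most $k$. The right
side vanishes to order at least $E=k-1+2g$. Therefore $g=0$. \qed

\medskip
Part (i) applies to every 2-regular $\pi$, so from now on $E=k-1$.

\paragraph{Partitions with two rows.}
Let $\pi$ be a 2-regular Pl\"ucker vector. Take $n=2$ in (\ref{basic}) and write the $v_0(l)$ in a
generic basis. By (\ref{x}) we get
\be\label{two}
\prod_{j=1}^k\bigl(x_j(a)-x_j(b)\bigr)=u(a)u(b)\,(a-b)^{k-1}\bigl(x_0(a)-x_0(b)\bigr),\qquad a,b\ge0,
\ee
where $u$ has no zeros and $x_0$ is injective.

\begin{Lemma}\label{rational}
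Either at most one of $x_1,\dots,x_k$ is not a M\"obius function of $l\ge0$, or there are nonconstant
rational functions $R_1,\dots,R_k$ such that $x_j(l)=R_j(l)$ for all large $l$.
\end{Lemma}

\begin{proof}
Now let ${\cal X}$ be the Zariski closure of the points $P_l=(l,u(l),x_0(l),\dots,x_k(l))$. Identity
(\ref{two}) holds on ${\cal X}\times{\cal X}$. In a component of positive dimension take an irreducible
curve through two of the points $P_l$, and let $C$ be its smooth projective model. The coordinates
$l,x_0,\dots,x_k$ give nonconstant functions $w,\xi_0,\dots,\xi_k$ on $C$.

Restrict (\ref{two}) to $C\times\{P_b\}$ and take divisors. We claim that
\be\label{D}
\sum_{j=1}^k\xi_j^*(x_j(b))=(k-1)\,w^*(b)+\xi_0^*(x_0(b)).
\ee
Indeed, the difference of the two sides does not depend on $b$. By injectivity, a given point of $C$
occurs in (\ref{D}) for only finitely many $b$. So the difference is zero.

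For large $b$, all fibres in (\ref{D}) are reduced, and each point $Q$ of $w^*(b)$ gives a point of
${\cal X}$. Comparing the multiplicities of $Q$, we see that $\xi_j(Q)=x_j(b)$ for all $j\ge1$ with
at most one exception. If no exception occurs for large $b$, each $\xi_j$ is constant on infinitely
many fibres of $w$. Then $\xi_j=R_j(w)$, and the second alternative holds.

Suppose that an index $i$ is an exception for some $b$ and $Q$. Divide (\ref{two}) at $(P_a,P_b)$ by
(\ref{two}) at $(P_a,Q)$. For large $a$ this gives
$$
\frac{x_i(a)-x_i(b)}{x_i(a)-\xi_i(Q)}=\const\cdot\frac{x_0(a)-x_0(b)}{x_0(a)-\xi_0(Q)} .
$$
Hence $x_0(a)=M(x_i(a))$ for large $a$, with $M$ a M\"obius function. By density, $\xi_0=M(\xi_i)$.
So the terms with indices $i$ and $0$ cancel in (\ref{D}) for every large $b$. The remaining $k-1$
reduced divisors add up to $(k-1)w^*(b)$, so each of them equals $w^*(b)$. Two values of $b$ show
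that $\xi_j=M_j(w)$ with $M_j$ M\"obius for $j\ne0,i$. It follows that $x_j(b)=M_j(b)$ for all large $b$.

If these equalities hold for all $b\ge0$, we have the first alternative. Otherwise one of them fails
at some integer $c$. Fix a large $c'$, and divide (\ref{two}) at $(a,c)$ by (\ref{two}) at $(a,c')$.
For large $a$,
$$
\Bigl(\frac{a-c'}{a-c}\Bigr)^{k-1}\prod_{j\ne0,i}\frac{M_j(a)-x_j(c)}{M_j(a)-M_j(c')}
=\const\cdot\frac{M(x_i(a))-x_0(c)}{M(x_i(a))-M(x_i(c'))}\cdot\frac{x_i(a)-x_i(c')}{x_i(a)-x_i(c)} .
$$
The left side is a rational function of $a$ with a pole at $c$, so it is not constant. The right side
is fractional linear in $x_i(a)$. Hence $x_i(a)$ is rational in $a$ for large $a$, and the second
alternative holds.
\end{proof}

We shall repeatedly meet nonconstant rational functions $f_0,\dots,f_k$ such that, for generic
$s\in\PP^1$,
\be\label{F}
\sum_{j=1}^k f_j^*(f_j(s))=(k-1)\,\langle s\rangle+f_0^*(f_0(s)).
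\ee
Here $\langle s\rangle$ is the divisor consisting of the point $s$.

\begin{Lemma}\label{blocks}
Assume (\ref{F}).
\begin{itemize}
\item[(a)] $f_0$ is a rational function of each $f_j$, so $\deg f_j$ divides $\deg f_0$. Also
$\deg f_0-1=\sum_{j\ge1}(\deg f_j-1)$.
\item[(b)] Let two of $f_1,\dots,f_k$ have degree at least 2. Then $\deg f_0$ is composite, and no
nontrivial monodromy permutation of $f_0$ has two fixed points. In particular, a fibre of $f_0$ that
contains a multiple point contains at most one simple point.
\end{itemize}
\end{Lemma}

\begin{proof}
By (\ref{F}), a generic fibre of $f_j$ lies in a fibre of $f_0$. Together with a count of degrees,
this gives (a).

For (b) we use the classical argument about dilatations of a geometry with parallelism, cf.\
\cite{Andre}. Let $\Omega$ be a generic fibre of $f_0$. Call the fibres of $f_1,\dots,f_k$ inside
$\Omega$ blocks. By (\ref{F}), two distinct points $a,b\in\Omega$ lie in exactly one block, which we
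denote by $ab$. By (a), no block is the whole of $\Omega$, and so $\deg f_0$ is composite.

A monodromy permutation permutes the blocks of each $f_j$. If it fixes $a$ and $b$, it preserves
every block through $a$ or $b$. A point $c\notin ab$ is the only common point of $ac$ and $bc$, so it
is fixed. The same argument applied to $a$ and $c$ fixes the remaining points of $ab$. For the last
claim, apply this to the local monodromy around a critical value.
\end{proof}

\paragraph{Partitions with three rows.}
Let $\pi$ be a 3-regular Pl\"ucker vector, and take $n=3$ in (\ref{basic}). For each $j\ge0$, any three
of the vectors $v_j(l)$ are independent. The first alternative of Lemma \ref{rational} is the
conclusion we want, so assume the second. For $j\ge1$ and large $l$, the vector $v_j(l)$ is
proportional to $\Phi_j(l)$, where
\be\label{Phi}
\Phi_j(t)=\bigl(1:R_j(t):R_j(t)R_j(t-1)\bigr).
\ee
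Taking two arguments of (\ref{basic}) in $\{0,1,2\}$, we find the coordinates of $v_0(l)$ in the basis
$v_0(0),v_0(1),v_0(2)$. So $v_0(l)$ is also proportional, for large $l$, to the value of a rational
map $\Phi_0$.

We represent each $\Phi_j$ by three polynomials without common zeros, of maximal degree $n_j$. Its
image in $\PP^2$ is not contained in a line. As in (A2), write $\Phi_j=\psi_j\circ\omega_j$. Here
$\omega_j$ has degree $\delta_j$, the map $\psi_j$ is birational onto a curve of degree $e_j\ge2$, and
$n_j=\delta_je_j$.

Let $D_j=[\Phi_j(t_1)\Phi_j(t_2)\Phi_j(t_3)]$. Then
\be\label{poly}
D_1\cdots D_k=\const\cdot\Delta(t_1,t_2,t_3)^{k-1}D_0,\qquad\mbox{and so}\qquad
n_0-2=\sum_{j\ge1}(n_j-2).
\ee
Indeed, by (\ref{basic}) the ratio $D_1\cdots D_k/(\Delta^{k-1}D_0)$ has the form
$\kappa(t_1)\kappa(t_2)\kappa(t_3)$ at distinct large integers. Hence $\kappa$ is rational, and this
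factorization holds identically. Neither $\Delta$ nor any $D_j$ has a factor depending on a single
variable, so $\kappa$ is constant.

By a {\it centre} we mean a collection $(y_0,\dots,y_k)$ of one of two kinds. The centre $\Phi(b)$,
for $b\in\CC$, has $y_j=\Phi_j(b)$. The centre $v(b)$, for an integer $b\ge0$, has $y_j=v_j(b)$. By
(\ref{poly}) and (\ref{basic}), in both cases
\be\label{mixed}
\prod_{j=1}^k[y_j\,\Phi_j(s)\,\Phi_j(t)]=\const\cdot\Delta(b,s,t)^{k-1}[y_0\,\Phi_0(s)\,\Phi_0(t)]
\ee
identically in $s,t$, with a nonzero constant. Let $f_j$ be the projection of $\Phi_j$ from $y_j$, and
let $B_j$ be its base divisor, see (A2). For generic $s$, the divisor in $t$ of the $j$-th determinant
is $B_j+f_j^*(f_j(s))$. Separate the parts of (\ref{mixed}) that move with $s$ from those that do not.
We find that the $f_j$ satisfy (\ref{F}), and that
\be\label{B}
\sum_{j=1}^kB_j=(k-1)\,\langle b\rangle+B_0 .
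\ee
At a generic centre $\Phi(b)$ we have $B_j=\omega_j^*(\omega_j(b))$ and $\deg f_j=\delta_j(e_j-1)$. So
(\ref{B}) says that the $\omega_j$ also satisfy (\ref{F}). In particular
$\delta_0-1=\sum_{j\ge1}(\delta_j-1)$, which together with (\ref{poly}) gives
\be\label{e}
\delta_0(e_0-2)=\sum_{j\ge1}\delta_j(e_j-2).
\ee
The next lemma uses the special form (\ref{Phi}) of our curves.

\begin{Lemma}\label{shift}
If $j\ge1$ and $n_j\ge3$, then $\deg f_j\ge2\delta_j$ at the centre $v(0)$.
\end{Lemma}

\begin{proof}
Since $v_j(0)=(1,0,0)$, we have $f_j(t)=R_j(t-1)$. Both $R_j(t)$ and $R_j(t-1)$ are rational functions
of $\omega_j$, so their common degree is a multiple of $\delta_j$. If it equals $\delta_j$, each is a
M\"obius function of the other. The finite set of critical points of $R_j$ in $\CC$ is then invariant
under the shift by 1, so it is empty. A rational function of degree at least 2 has at least two
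critical points on $\PP^1$. Thus $\deg R_j=1$ and $n_j\le2$.
\end{proof}

\begin{Lemma}\label{conics}
At most one of $n_1,\dots,n_k$ exceeds 2.
\end{Lemma}

\begin{proof}
Suppose that two of them do. At a generic centre two of the $f_j$ then have degree at least 2, so
Lemma \ref{blocks}(b) applies there.

Let $e_0=2$. By (\ref{e}) all $e_j=2$. At the centre $v(0)$ we have $\deg B_j=n_j-\deg f_j$. This is
at most 1 if $n_j=2$, and by Lemma \ref{shift} it is 0 if $n_j\ge3$. The left side of (\ref{B}) has
degree at most $k-2$, which is impossible.

Let $e_0\ge3$. Take a generic tangent to the image of $\Phi_0$, and let $\Phi_0(b)$ be one of its
other points of intersection with the image. By (A3), the centre $\Phi(b)$ is generic, and the tangent
gives a fibre of $f_0$ with $\delta_0$ double points and $\delta_0(e_0-3)$ simple points. Hence
$\delta_0(e_0-3)\le1$. If $\delta_0=1$, then $\deg f_0=e_0-1\le3$ is not composite. Therefore
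$\delta_0\ge2$ and $e_0=3$.

Let $c$ be a critical value of $\omega_0$, and suppose that $\psi_0(c)$ is a smooth point of the cubic.
The line through this point and a generic $\Phi_0(b)$ meets the cubic in a third point, which is
generic. The corresponding fibre of $f_0$ consists of $\omega_0^*(c)$ and $\delta_0\ge2$ simple points,
contrary to Lemma \ref{blocks}(b). So all critical values of $\omega_0$ lie over the singular point of
the cubic. By (A4), $\omega_0$ is the quotient by a cyclic group.

By Lemma \ref{blocks}(a), each $\omega_j$ is then the quotient by a subgroup. By (\ref{F}) for the
$\omega_j$, these subgroups cover the cyclic group. One of them contains a generator, so
$\delta_i=\delta_0$ for some $i\ge1$, and $n_i\ge4$.

Return to the centre $v(0)$. By Lemma \ref{shift}, $\deg f_i\ge2\delta_0$, and this number divides
$\deg f_0\le3\delta_0$. Hence $\deg f_i=\deg f_0$. By Lemma \ref{blocks}(a), all the other $f_j$ have
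degree 1. By Lemma \ref{shift}, $n_j=2$ for all $j\ne0,i$, which is a contradiction.
\end{proof}

So far we have controlled $x_j(l)$ only for large $l$. The last lemma deals with the remaining values.

\begin{Lemma}\label{defects}
If $n_1=\dots=n_{k-1}=2$, then at most one of $x_1,\dots,x_k$ is not a M\"obius function of $l\ge0$.
\end{Lemma}

\begin{proof}
For $1\le j<k$, the map $\Phi_j$ is a linear transform of $(1,t,t^2)$, so $D_j=\const\cdot\Delta$. By
(\ref{poly}), $D_0=\const\cdot D_k$. After a linear change of the vectors $v_0$, we may therefore
assume that $\Phi_0=\Phi_k$.

Call an integer $b\ge0$ a {\it defect} of an index $j\ge1$ if $v_j(b)$ is not proportional to
$\Phi_j(b)$. If $b$ is not a defect of $j$, then $x_j(b)=R_j(b)$. If $n_j=2$ and $0$ is not a defect
of $j$, then $R_j(t-1)$ is the projection of a conic from one of its points, so $R_j$ is M\"obius.

Let $b$ be a defect of exactly $m\ge1$ indices $j<k$. We claim that, at the centre $v(b)$,
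\be\label{claim}
B_k=m\,\langle b\rangle,\qquad m=n_k-\delta_k .
\ee
Indeed, (\ref{mixed}) gives
$$
\frac{[v_0(b)\,\Phi_k(s)\,\Phi_k(t)]}{[v_k(b)\,\Phi_k(s)\,\Phi_k(t)]}
=\const\cdot\prod_{j=1}^{k-1}\frac{[v_j(b)\,\Phi_j(s)\,\Phi_j(t)]}{\Delta(b,s,t)} .
$$
Fix a generic $s$. The $j$-th factor on the right is a M\"obius function of $t$ with its pole at $b$
if $b$ is a defect of $j$, and it is constant otherwise. So the left side has the polar divisor
$m\langle b\rangle$. Its numerator and denominator come from two different lines through $\Phi_k(s)$,
and their common zeros form $\omega_k^*(\omega_k(s))$. Thus the denominator has the divisor
$\omega_k^*(\omega_k(s))+m\langle b\rangle$. This proves (\ref{claim}).

\smallskip
{\it Case $n_k\ge3$.} By (\ref{claim}) and Lemma \ref{shift}, $0$ is not a defect of any $j<k$. So
these $R_j$ are M\"obius, and $x_j(0)=R_j(0)$. Suppose that $x_j(b)\ne R_j(b)$ for some $j<k$ and
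$b\ge1$. The number $x_j(b)$ is the ratio of the second coordinate of $v_j(b)$ to the first. It is
also the ratio of the third coordinate of $v_j(b+1)$ to the second. By (\ref{Phi}), both $b$ and $b+1$
are defects of $j$.

By (\ref{claim}), the line through the distinct points $v_k(b)$ and $v_k(b+1)$ pulls back to a divisor
containing $m\langle b\rangle+m\langle b+1\rangle$. Hence $2(n_k-\delta_k)\le n_k$, which means that
$e_k=2$ and $m=\delta_k\ge2$. For a conic, a nonzero base divisor is a fibre of $\omega_k$. So
$\omega_k$ is totally ramified at $b$ and at $b+1$.

It follows that $R_k(t)$ and $R_k(t-1)$ are both invariant under a nontrivial M\"obius transformation
with fixed points $b,b+1$. So $R_k$ is also invariant under one with fixed points $b-1,b$. By (A5)
these two transformations generate an infinite group, which is impossible for a nonconstant $R_k$.
Therefore $x_1,\dots,x_{k-1}$ are M\"obius.

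\smallskip
{\it Case $n_k=2$.} Now (\ref{claim}) says that $m=1$ and that $b$ is not a defect of $k$. So each
integer is a defect of at most one index. Make linear changes so that every $\Phi_j$ equals
$\Phi(t)=(1,t,t^2)$. For $j\ge1$, rescale $v_j(l)$ to be $\Phi(l)$ whenever $l$ is not a defect of $j$.
Rescale the $v_0(l)$ so that (\ref{basic}) holds with $\Delta$ replaced by
$[\Phi(l_1)\Phi(l_2)\Phi(l_3)]$, and $v_0(l)=\Phi(l)$ for large $l$. Taking two large arguments in
(\ref{basic}), we see that $v_0(b)=v_i(b)$ at a defect $b$ of $i$.

Suppose that two different indices $i,j$ have defects $b,c$. Put $y=v_i(b)$ and $z=v_j(c)$. For large
integers $t$, and so for all $t$, identity (\ref{basic}) at $(b,c,t)$ gives
$$
[y\,\Phi(c)\,\Phi(t)]\,[\Phi(b)\,z\,\Phi(t)]=[\Phi(b)\,\Phi(c)\,\Phi(t)]\,[y\,z\,\Phi(t)] .
$$
By the three-term relation between determinants, this means that
$[y\,\Phi(b)\,\Phi(t)]\,[z\,\Phi(c)\,\Phi(t)]=0$ for all $t$. Hence $y$ is proportional to $\Phi(b)$ or
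$z$ is proportional to $\Phi(c)$, which is a contradiction. So at most one index has defects, and
$x_j$ is M\"obius for every other index.
\end{proof}

Part (i) and Lemmas \ref{rational}, \ref{conics} and \ref{defects} complete the proof of Proposition
\ref{main}.

\paragraph{Exceptional models of $2\times2$ matrices.}
Example 2 belongs to a larger family. Let a finite group $G=K\rtimes H$ act faithfully on a compact
Riemann surface $S$, and let $S/H$ be a sphere with coordinate $t$. Suppose that $K$ is the union of
$H$-invariant subgroups $K_1,\dots,K_k$ with trivial pairwise intersections. The quotient maps
\be\label{quot}
R_j:\ S/H\to S/K_jH,\qquad R_0:\ S/H\to S/G
\ee
are rational functions of $t$, of degrees $|K_j|$ and $|K|$. For a generic choice of the coordinate
$t$, each $R_j$ is injective on the nonnegative integers. Fix such a coordinate. Choose the coordinates
on the targets so that $R_j(0)=0$ and all $R_j(l)$ are finite.

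\begin{Proposition}\label{exceptional}
\begin{itemize}
\item[(i)] Let $N=2$, and let $\Gamma$ be any graph on the sphere with one vertex and $k$ faces. Define
the couplings by $h_l(\pb^{(j)})=1/\bigl(R_j(1)\cdots R_j(l)\bigr)$. Then $\pi$ is a 2-regular Pl\"ucker
vector. The set $\pb^{(j)}$ is not of content type when $K_j$ is nontrivial.
\item[(ii)] Conversely, let (\ref{pi}) be a 2-regular Pl\"ucker vector. Suppose that at least two of the
$x_j$ do not agree with a M\"obius function for all large $l$. Then $x_j(l)=R_j(l)$ for all $j\ge1$ and
all large $l$, where the $R_j$ have the form (\ref{quot}) and $S$ has genus 0 or 1.
\end{itemize}
\end{Proposition}

\begin{proof}
(i) For generic $z\in S$, the fibre of $R_0$ through $Hz$ is $\{H\kappa z:\kappa\in K\}$. The fibre of
$R_j$ is $\{H\kappa z:\kappa\in K_j\}$. So the $R_j$ satisfy (\ref{F}). Write $R_j=A_j/B_j$ in lowest
terms. The polynomials $A_j(t)B_j(s)-A_j(s)B_j(t)$ have no factors in one variable, so (\ref{F}) is
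equivalent to
\be\label{bez}
\prod_{j=1}^k\bigl(A_j(t)B_j(s)-A_j(s)B_j(t)\bigr)
=\const\cdot(t-s)^{k-1}\bigl(A_0(t)B_0(s)-A_0(s)B_0(t)\bigr).
\ee
We have $x_j=R_j$. By (\ref{x}) and (\ref{bez}), the $\pi_\lambda$ are nonzero $2\times2$ minors of
suitably rescaled vectors $(A_0(l),B_0(l))$, and (P2) applies. For a set of content type, $R_j$ would
have degree 1.

(ii) Lemma \ref{rational} gives $R_1,\dots,R_k$, and two of them have degree at least 2. Dividing
(\ref{two}) at $(a,0)$ by (\ref{two}) at $(a,1)$, we see that $x_0$ agrees with a rational function $R_0$
for large $a$. As in (\ref{poly}), we obtain (\ref{bez}), and hence (\ref{F}).

Let $S$ be the Galois closure of $R_0$, let $G$ be its group, and let $H$ be the stabilizer of $t$. By
Lemma \ref{blocks}(b) and Frobenius' theorem (A5), $G=K\rtimes H$. The intermediate field $\CC(R_j)$
corresponds to a subgroup containing $H$. This subgroup equals $K_jH$, where $K_j$ is its intersection
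with $K$. Relation (\ref{F}) says that the $K_j$ cover $K$ and have trivial pairwise intersections.

Let $d=\deg R_0$. By Lemma \ref{blocks}(b), a local monodromy of order $m_i>1$ has at most one fixed
point, and all its other cycles have length $m_i$. The Riemann--Hurwitz formula gives
$2d-2\ge(d-1)\sum_i(1-1/m_i)$. So $\sum_i(1-1/m_i)\le2$, and $S$ has genus at most 1.
\end{proof}

For example, take $S=\PP^1$, $H=1$, and for the $K_j$ the maximal cyclic subgroups of a finite rotation
group. The dihedral group of order $2n$ gives $k=n+1$ for each $n\ge2$, and Example 2 is the case $n=2$.
The tetrahedral, octahedral and icosahedral groups give $k=7$, $13$ and $31$. One can also take an
elliptic curve $S$, with $H=\{\pm1\}$ and $K$ the group of $q$-torsion points for a prime $q$. Its $q+1$
subgroups of order $q$ give a model with $k=q+1$ that depends on the modulus of the curve. By Proposition
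\ref{gluing}, any two of these models glue to a UC tau function.

Such partitions of groups are familiar from decompositions of Jacobians \cite{KR}. Rational functions
whose Galois closure has genus at most one are described in \cite{Pak}.

\section{Discussion}

For 3-regular models, the conditions of \cite{LMO} on the genus and on the form of the parameters are
necessary, once rescaled sources and the limit $\beta=0$ are included. The rank condition comes from the
block gluing and is absent in (\ref{J}).

Proposition \ref{main} holds for any function $r$. For $r\equiv1$, the series
$\sum_\lambda\pi_\lambda s_\lambda(\pb)$ generates the Hurwitz numbers of a surface of genus $g$ with
$k+1$ branch points. So we also obtain the converse of the construction of \cite{AMMN2}: in the 3-regular
case, the hypergeometric specializations of this series are its only KP tau functions.

Three cases are not settled here. If some coefficients with at most three rows vanish, we have only
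Propositions \ref{main}(i), \ref{four} and \ref{exceptional}. In the two-row case we have not listed the
admissible changes of finitely many values $x_j(l)$. For the block gluing without the rank condition, we
prove only the necessary conditions of Remark \ref{block}.

\appendix

\section{Standard facts on curves and groups}\label{facts}

\begin{itemize}
\item[(A1)] Any two points of an irreducible variety lie on an irreducible curve contained in it
\cite[\S6]{Mum}.

\item[(A2)] Let $\Phi:\PP^1\to\PP^2$ have degree $n$, with image not contained in a line. By L\"uroth's
theorem, $\Phi=\psi\circ\omega$. Here $\omega$ is a rational function of some degree $\delta$, and $\psi$
is the normalization of the image, which has degree $e=n/\delta$. The lines through a point $y\in\PP^2$
pull back to the divisors $B+f^*(c)$, $c\in\PP^1$. We call the fixed part $B$ the base divisor, and the
rational function $f$ the projection from $y$. The projection is defined up to a M\"obius transformation
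of its values. It is a function of $\omega$, and $\deg f=n-\deg B$. If $y$ is not on the image, then $B=0$.
If $y=\psi(c)$ is a smooth point of the image, then $B=\omega^*(c)$.

\item[(A3)] An irreducible complex plane curve of degree $e\ge2$ has finitely many singular points, flexes
and bitangents, and finitely many tangents through any given point. So a generic tangent meets it in one
double point and $e-2$ simple points, all outside any prescribed finite set.

\item[(A4)] A rational plane cubic has one singular point, with at most two preimages in the normalization.
A rational function with at most two critical values is $t\mapsto t^\delta$ in suitable coordinates.

\item[(A5)] If two M\"obius transformations have two fixed points each and share exactly one of them, their
commutator is parabolic and has infinite order. Frobenius' theorem states the following. If a finite
transitive permutation group has no nontrivial element with two fixed points, then it is $K\rtimes H$, where
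$H$ is a point stabilizer and $K$ is a regular normal subgroup.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{GMMMO} A. Gerasimov, A. Marshakov, A. Mironov, A. Morozov, A. Orlov,
Nucl. Phys. {\bf B357} (1991) 565.

\bibitem{NO} S. M. Natanzon, A. Yu. Orlov, Proc. Symp. Pure Math. {\bf 103} (2021) 337--377,
arXiv:2002.00466.

\bibitem{AOV} E. N. Antonov, A. Yu. Orlov, D. V. Vasiliev,
{\it Coupling of different solvable ensembles of random matrices}, arXiv:2310.03732.

\bibitem{LMO} C. Z. Li, A. Mironov, A. Yu. Orlov,
{\it Tau functions of the UC hierarchy as partition functions of matrix models}, arXiv:2506.12867.

\bibitem{Tsuda} T. Tsuda, Commun. Math. Phys. {\bf 248} (2004) 501--526.

\bibitem{Mac} I. G. Macdonald, {\it Symmetric functions and Hall polynomials},
Oxford University Press, 1995.

\bibitem{Koike} K. Koike, Adv. Math. {\bf 74} (1989) 57.

\bibitem{Sato} M. Sato, RIMS Kokyuroku {\bf 439} (1981) 30--46.

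\bibitem{KMMM} S. Kharchev, A. Marshakov, A. Mironov, A. Morozov,
Int. J. Mod. Phys. {\bf A10} (1995) 2015, hep-th/9312210.

\bibitem{OS} A. Yu. Orlov, D. M. Scherbin, Theor. Math. Phys. {\bf 128} (2001) 906--926.

\bibitem{AMMN2} A. Alexandrov, A. Mironov, A. Morozov, S. Natanzon,
{\it On KP-integrable Hurwitz functions}, JHEP {\bf 11} (2014) 080, arXiv:1405.1395.

\bibitem{LO} C. Li, A. Yu. Orlov,
{\it Products of random Hermitian matrices and brickwork Hurwitz numbers. Products of normal matrices},
arXiv:2512.24720.

\bibitem{LMO0} C. Li, A. Mironov, A. Yu. Orlov,
{\it Hopf link invariants and integrable hierarchies}, arXiv:2410.14823.

\bibitem{AMMN1} A. Alexandrov, A. Mironov, A. Morozov, S. Natanzon,
{\it Integrability of Hurwitz partition functions}, J. Phys. {\bf A45} (2012) 045209, arXiv:1103.4100.

\bibitem{Andre} J. Andr\'e, {\it \"Uber Parallelstrukturen}, Math. Z. {\bf 76} (1961).

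\bibitem{KR} E. Kani, M. Rosen, {\it Idempotent relations and factors of Jacobians},
Math. Ann. {\bf 284} (1989) 307--327.

\bibitem{Pak} F. Pakovich, {\it On rational functions whose normalization has genus zero or one},
Acta Arith. {\bf 182} (2018) 73--100, arXiv:1609.03482.

\bibitem{Mum} D. Mumford, {\it Abelian varieties}, Oxford University Press, 1970.

\end{thebibliography}

\end{document}
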